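\documentclass[11pt,a4paper]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{A sharp threshold for the spectral Tur\'an theorem in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1990, Babai, Simonovits and Spencer asked for which $p$ the largest $F$-free subgraphs of the random graph $G(n,p)$ are $(\chi(F)-1)$-partite. For color-critical, strictly $2$-balanced graphs $F$, the work of DeMarco, Kahn, Hoshen, Samotij and Zhukovskii gives a sharp threshold
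$p_F=\theta_Fn^{-1/m_2(F)}(\log n)^{1/(e(F)-1)}$.
For the complete host graph, Nikiforov proved that the same conclusion holds when one maximizes the spectral radius instead of the size. In this paper, we solve the spectral problem in $G(n,p)$ for all these graphs $F$.
\begin{itemize}
\item If $p\ge(1+\eps)p_F$, then with high probability every $F$-free subgraph of $G(n,p)$ with maximum spectral radius is $(\chi(F)-1)$-partite.
\item If $n^{-1+\eps}\le p\le(1-\eps)p_F$, then with high probability no such subgraph is $(\chi(F)-1)$-partite.
\end{itemize}
In particular, the spectral Mantel theorem has the sharp threshold $\sqrt{3\log n/n}$. The main tool is a Janson-type inequality that holds simultaneously for all cuts of nearly maximum spectral radius.
\end{abstract}

\section{Background}

Logarithms are natural, and $n$ is always sufficiently large. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$. We write $v_F$ and $e_F$ for the numbers of vertices and edges of a graph $F$.

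\subsection{Extremal subgraphs of random graphs}

A graph $F$ is \emph{color-critical} if deleting some edge lowers its chromatic number. Extending Tur\'an's theorem \cite{Tur}, Simonovits \cite{Sim} showed that if $F$ is color-critical and $\chi(F)=r+1\ge3$, then the largest $F$-free subgraphs of $K_n$ are $r$-partite. Babai, Simonovits and Spencer \cite{BSS} asked when $K_n$ can be replaced by $G(n,p)$, and they treated odd cycles for $p$ near $1/2$. Brightwell, Panagiotou and Steger \cite{BPS} reached $p\ge n^{-c}$ for cliques. DeMarco and Kahn \cite{DK1,DK2} then found the threshold for cliques up to a constant factor.

The \emph{$2$-density} of $F$ is
\[ m_2=m_2(F)=\max\Big\{\frac{e_J-1}{v_J-2}: J\subseteq F,\ e_J\ge2\Big\}, \]
and $F$ is \emph{strictly $2$-balanced} if only $J=F$ attains the maximum. Cliques and odd cycles are examples. Let $K_r^+[t]$ be the complete $r$-partite graph with parts of size $t$, plus one edge inside a part. For color-critical $F$, define $\pi_F>0$ by saying that $K_r^+[t]$ contains $(\pi_F+o(1))t^{v_F-2}$ copies of $F$ as $t\to\infty$. Put
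\[ \nu(p)=\pi_F(n/r)^{v_F-2}p^{e_F-1},\qquad\text{and define $p_F$ by}\qquad \nu(p_F)=(2-1/m_2)\log n. \]
If $F$ is strictly $2$-balanced, then $p_F=\theta_Fn^{-1/m_2}(\log n)^{1/(e_F-1)}$ for a constant $\theta_F$.

\begin{theorem}[Hoshen--Samotij \cite{HS}, Hoshen--Samotij--Zhukovskii \cite{HSZ}]\label{thm-edge}
Let $F$ be color-critical and strictly $2$-balanced with $\chi(F)=r+1\ge3$, and let $\eps>0$. If $p\ge(1+\eps)p_F$, then whp every largest $F$-free subgraph of $G(n,p)$ is $r$-partite. If $1/n\ll p\le(1-\eps)p_F$, then whp this statement fails.
\end{theorem}

\subsection{Adjacency spectral radius}

Let $\lambda(H)$ be the largest eigenvalue of the adjacency matrix $A(H)$. An $F$-free spanning subgraph of a graph $G$ is called \emph{spectral extremal} if no $F$-free subgraph of $G$ has larger spectral radius. The case $G=K_n$ is well understood. Guiduli \cite{Gui} and Nikiforov \cite{N07,N09a} proved the spectral Tur\'an and Erd\H{o}s--Stone theorems, and Nikiforov \cite{N09c} proved the corresponding stability theorem. He also obtained the following exact result.

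\begin{theorem}[Nikiforov \cite{N09b}]\label{thm-Nik}
If $F$ is color-critical with $\chi(F)=r+1\ge3$ and $n$ is large, then the spectral extremal $F$-free subgraphs of $K_n$ are the $r$-partite Tur\'an graphs.
\end{theorem}

These two lines of research lead to the spectral form of the Babai--Simonovits--Spencer question.

\begin{problem}\label{prob}
For which $p$ is every spectral extremal $F$-free subgraph of $G(n,p)$ whp $r$-partite?
\end{problem}

We have not seen Problem \ref{prob} stated in print. As far as we know, it was unsolved even for $F=K_3$ and $p=1/2$.

\section{Main results}

\subsection{The sharp threshold}

We answer Problem \ref{prob} for every graph covered by Theorem \ref{thm-edge}.

\begin{theorem}\label{thm-main}
Let $F$ be color-critical and strictly $2$-balanced with $\chi(F)=r+1\ge3$. Let $\eps>0$ be fixed and $G\sim G(n,p)$.
\begin{itemize}
\item[\rm(i)] If $(1+\eps)p_F\le p\le1$, then whp every spectral extremal $F$-free subgraph of $G$ is $r$-partite.
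\item[\rm(ii)] If $n^{-1+\eps}\le p\le(1-\eps)p_F$, then whp no spectral extremal $F$-free subgraph of $G$ is $r$-partite.
\end{itemize}
\end{theorem}

For $F=K_{r+1}$ we have $\pi_F=1$ and $m_2=(r+2)/2$, which gives the following.

\begin{coro}
The sharp threshold for the spectral Tur\'an theorem for $K_{r+1}$ in $G(n,p)$ is
\[ \Big(\frac{2(r+1)r^{r-1}}{r+2}\cdot\frac{\log n}{n^{r-1}}\Big)^{\frac{2}{(r-1)(r+2)}}. \]
For triangles, this is $\sqrt{3\log n/n}$.
\end{coro}

\noindent{\bf Remark.}
Theorem \ref{thm-main} does not follow from Theorem \ref{thm-edge} through the bound $\lambda(H)\ge2e(H)/n$. The cuts of a random graph are not regular, and there is no reason for the cut of maximum spectral radius to be a maximum cut. Moreover, the proofs in \cite{DK2,HS} use the fact that a maximum cut stays maximum when a crossing edge is added. The spectral radius does not have this monotonicity.

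\subsection{An asymptotic result for general graphs}

Our first step applies to every non-bipartite graph.

\begin{theorem}\label{thm-asym}
Let $\chi(F)=r+1\ge3$ and $pn^{1/m_2}\to\infty$. Then whp every spectral extremal $F$-free subgraph $H$ of $G(n,p)$ has $\lambda(H)=(1-\frac1r+o(1))np$, and $H$ can be made $r$-partite by deleting $o(n^2p)$ edges.
\end{theorem}

\paragraph{Our approach.}
We first delete the vertices with small Perron coordinates and reinsert them in better positions. Deleting such vertices is a technique of Nikiforov \cite{N08}, developed for the signless Laplacian by Zheng, Li and Fan \cite{ZLF}; Lemma \ref{lem-delete} is a version for sparse hosts. It shows that an extremal graph with $j$ edges inside the parts of its maximum cut misses only $O(j)$ crossing edges, and that this cut is nearly optimal.

We then show that nearly optimal cuts induce only $e^{o(t)}$ colorings on $t$ random vertices (Lemma \ref{lem-pattern}). This yields a Janson-type inequality for all of these cuts at once (Lemma \ref{lem-janson}), which replaces the correlation and switching arguments of \cite{DK2,HS}. The way we apply it, with low-degree and high-degree cases, Vizing's theorem and random sparsification, follows DeMarco and Kahn \cite{DK2} and Hoshen and Samotij \cite{HS}. For part (ii), we find an edge that can be added to an optimal cut. Here we use a weighted form of the cores studied in \cite{DK2,HSZ}.

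\paragraph{Organization.}
Section \ref{sec-pre} collects the tools. In Section \ref{sec-struct}, we prove Theorem \ref{thm-asym} and describe the extremal graphs. Section \ref{sec-cuts} deals with nearly optimal cuts. The two parts of Theorem \ref{thm-main} are proved in Sections \ref{sec-one} and \ref{sec-zero}.

\paragraph{Notation.}
Let $V=[n]$, $d=np$ and $\varrho=1-1/r$. We identify a graph with its edge set. A \emph{cut} is a map $\Pi:V\to[r]$, with parts $V_1,\dots,V_r$, and $\Pi[v]$ is the part containing $v$. A pair \emph{crosses} $\Pi$ if its ends lie in different parts. The crossing edges of $G$ form the graph $G_\Pi$. For $y\in\mathbb R^V$ and $U\subseteq V$, let $y(U)=\sum_{v\in U}y_v$, and let $y_U$ agree with $y$ on $U$ and vanish elsewhere. A \emph{Perron vector} is a nonnegative eigenvector for the spectral radius, normalized by $\|y\|^2=n$.

Throughout, $d\ge n^c$ for a fixed $c>0$. We take $c=1-1/m_2$ in Theorems \ref{thm-main}(i) and \ref{thm-asym}, and $c=\eps$ in Theorem \ref{thm-main}(ii). Implicit constants depend only on $F$ and $c$ unless we say otherwise.

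\section{Preliminaries}\label{sec-pre}

\subsection{Some known results}

In the first two lemmas, $\chi(F)=r+1\ge3$.

\begin{lem}[Conlon--Gowers \cite{CG}, Schacht \cite{Sch}; see {\cite[Theorem 2.12]{ST}}]\label{lem-turan}
For $0<\gamma<1$ there is $C$ such that, for large $N$ and $p\ge CN^{-1/m_2}$, with probability at least $1-\exp(-\gamma^3p\binom N2/512)$ every $F$-free subgraph of $G(N,p)$ has at most $(\varrho+\gamma)p\binom N2$ edges.
\end{lem}

\begin{lem}[Conlon--Gowers \cite{CG}, Samotij \cite{Sam}]\label{lem-stab}
For $\gamma>0$ there are $C,\gamma'>0$ such that, for $p\ge Cn^{-1/m_2}$, whp every $F$-free subgraph of $G(n,p)$ with at least $(\varrho-\gamma')p\binom n2$ edges can be made $r$-partite by deleting at most $\gamma n^2p$ edges.
\end{lem}

\begin{lem}[Janson; see {\cite[Chapter 2]{JLR}}]\label{lem-J}
Let $R$ contain the elements of a finite set independently, and let $(K_i)$ be a finite list of subsets. Put $\Lambda=\sum_i\PP(K_i\subseteq R)$ and $\Delta=\sum\PP(K_i\cup K_j\subseteq R)$, where the second sum is over $i\ne j$ with $K_i\cap K_j\neq\emptyset$. Then the probability that $R$ contains no $K_i$ is at most $e^{-\Lambda+\Delta}$.
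\end{lem}

Spencer \cite[Theorem 2]{Spe} proved that the extension counts of a strictly balanced rooted graph in $G(n,p)$ are whp all within a factor $2$ of their mean, once this mean exceeds a large multiple of $\log n$. A strictly $2$-balanced graph rooted at an edge is strictly balanced. Applying his theorem at a large constant multiple of $p_F$, we get the following by monotonicity.

\begin{lem}[See \cite{Spe}]\label{lem-spencer}
If $F$ is as in Theorem \ref{thm-main} and $p\le p_F$, then whp every edge of $G(n,p)$ lies in $O(\log n)$ copies of $F$.
\end{lem}

\subsection{Typical graphs}

Let $\mathbf J$ be the all-ones matrix. We call a graph $G$ on $V$ \emph{typical} if
\begin{itemize}
\item[(T1)] every degree is within $\sqrt d\log n$ of $d$;
\item[(T2)] $\|A(G)-p\mathbf J\|\le C_*\sqrt d$;
\item[(T3)] any two vertices have at most $2np^2+\log^2n$ common neighbors.
\end{itemize}
For a suitable absolute constant $C_*$, the graph $G(n,p)$ is typical with probability at least $1-n^{-2}$. This follows from Chernoff's bound for (T1) and (T3), and from \cite[Theorem 5.2]{LR} (see also \cite{FO}) for (T2). Write $e(X,Y)=\one_X^{\mathrm T}A(G)\one_Y$. By (T2), for all $X,Y\subseteq V$,
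\begin{equation}\label{eq-mix}
\big|e(X,Y)-p|X||Y|\big|\le C_*\sqrt{d|X||Y|},\qquad \sum_{v\in V}\big(|N(v)\cap X|-p|X|\big)^2\le C_*^2d|X|.
\end{equation}

\begin{lem}\label{lem-cut}
Let $G$ be typical, let $\Pi$ be a cut, and let $y\ge0$ with $\|y\|^2=n$. Then
\[ y^{\mathrm T}A(G_\Pi)y\le\varrho dn+O(n\sqrt d). \]
If $\theta\ge d^{-1/2}$ and $y^{\mathrm T}A(G_\Pi)y\ge(\varrho-\theta)dn$, then $\|y-\one\|^2=O(\theta n)$ and $|V_i|=n/r+O(\sqrt\theta\,n)$ for all $i$. Moreover, every spectral extremal subgraph $H$ of $G$ has $\lambda(H)\ge\varrho d-O(\sqrt d)$.
\end{lem}

\begin{proof}
Applying (T2) to $y$ and to each $y_{V_i}$, we get
\[ y^{\mathrm T}A(G_\Pi)y=p\Big(\varrho\,y(V)^2-\sum_i\big(y(V_i)-y(V)/r\big)^2\Big)+O(n\sqrt d). \]
The first two assertions follow, since $y(V)\le n$, $\|y-\one\|^2=2(n-y(V))$ and $|y(V_i)-|V_i||\le\sqrt n\,\|y-\one\|$. For the last one, take $y=\one$ and an equipartition $\Pi$, and note that $G_\Pi$ is $F$-free.
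\end{proof}

\begin{lem}\label{lem-B}
There is $B=B(c)\ge1$ such that, if $G$ is typical and $H\subseteq G$ has $\lambda=\lambda(H)\ge d/3$, then all entries of a Perron vector $y$ of $H$ are at most $B$.
\end{lem}

\begin{proof}
Let $z^{(j)}=\lambda^{-j}(A(G)-p\mathbf J)^jy$. By (T2), $\|z^{(j)}\|\le(3C_*/\sqrt d)^j\sqrt n$, and in particular $|z^{(j)}(V)|\le n$. Entrywise we have $y\le\lambda^{-1}A(G)y$. If $y\le b_j\one+z^{(j)}$ with $b_j\geq 0$, then applying the nonnegative matrix $\lambda^{-1}A(G)$ gives $y\le(6b_j+3)\one+z^{(j+1)}$. Start with $b_0=0$. For $j=\lceil1/c\rceil+1$ we have $\|z^{(j)}\|\le1$, so $B=b_j+1$ works.
\end{proof}

\section{The structure of extremal graphs}\label{sec-struct}

\subsection{Proof of Theorem \ref{thm-asym}}

\begin{proof}[{\bf Proof of Theorem \ref{thm-asym}}]
Fix $\gamma>0$. Whp $G$ is typical and, for every $U\subseteq V$, each $F$-free subgraph of $G[U]$ has at most $\varrho p|U|^2/2+\gamma nd$ edges. Indeed, for $|U|<\gamma n$ this follows from (T1), and for larger $U$ it follows from Lemma \ref{lem-turan} and a union bound over $2^n$ sets.

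Let $y$ be a Perron vector of $H$ and $\lambda=\lambda(H)$. We sample vertices according to $y$, a device also used in \cite{Liu}. Put each $v$ into $U$ independently with probability $y_v/B$. Then
\[ \frac{\lambda n}{2B^2}=\E\,e(H[U])\le\frac{\varrho p}2\Big(\frac{y(V)^2}{B^2}+n\Big)+\gamma nd. \]
As $\gamma$ is arbitrary, $\lambda n\le\varrho p\,y(V)^2+o(nd)$. Since $y(V)\le n$ and $\lambda\ge(\varrho-o(1))d$, we obtain $\lambda=(\varrho+o(1))d$ and $y(V)=(1-o(1))n$. Hence $\|y-\one\|^2=o(n)$, and
\[ 2e(H)\ge\lambda n-O(d)\sum_v|y_v-1|=(\varrho-o(1))nd. \]
Lemma \ref{lem-stab} completes the proof.
\end{proof}

\subsection{Deleting vertices with small coordinates}

In the rest of this section, $G$ is typical and $H$ is a spectral extremal $F$-free subgraph of $G$. Let $\lambda=\lambda(H)$, let $y$ be a Perron vector of $H$, and let $\Pi$ be a cut maximizing $e(H_\Pi)$. Put
\[ I=H\setminus G_\Pi,\qquad M=G_\Pi\setminus H. \]
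Thus $I$ consists of the edges of $H$ inside the parts, and $M$ consists of the missing crossing edges.

\begin{lem}\label{lem-delete}
Let $k=\lceil2/c\rceil+1$. Suppose that $\lambda\le(\varrho+\theta)d$ and $\|y-\one\|^2\le\theta n$. If $0<\tau\le1/(2k)$ satisfies $\theta=o(\tau^3)$ and $d^{-1/4}=o(\tau)$, then there is a set $Z\supseteq\{v:y_v<1-k\tau\}$ such that
\[ \tau d|Z|+2e(M-Z)\le8B^2|I|. \]
\end{lem}

\begin{proof}
Let $Z_i=\{v:y_v<1-i\tau\}$ for $1\le i\le k$, so that $|Z_i|\le\theta n/\tau^2=o(\tau n)$. If $Z_k=\emptyset$, put $i=k-1$. Otherwise choose $i\le k-1$ with $|Z_i|\le\sqrt d\,|Z_{i+1}|$; this is possible because $d^{(k-1)/2}\ge n$. Put $Z=Z_{i+1}$, $U=V\setminus Z$ and $b=1-i\tau$. In both cases, (T1) and \eqref{eq-mix} give
\begin{equation}\label{eq-out}
e(Z,V\setminus Z_i)\ge(1-o(\tau))d|Z|.
\end{equation}

We first delete $Z$. Since $(A(H)-\lambda)y=0$ and $y_U=y-y_Z$, we have
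\[ y_U^{\mathrm T}(A(H)-\lambda)y_U=y_Z^{\mathrm T}(A(H)-\lambda)y_Z\ge-\lambda(b-\tau)^2|Z|. \]
All coordinates in $U$ lie in $[1/2,B]$. Therefore
\[ y_U^{\mathrm T}(A(G_\Pi)-\lambda)y_U\ge-\lambda(b-\tau)^2|Z|-2B^2|I|+\tfrac12e(M-Z). \]
We now reinsert $Z$. Obtain $\Pi'$ from $\Pi$ by moving each $v\in Z$ to a part that contains the fewest of its $G$-neighbors in $V\setminus Z_i$. Let $y'=y_U+b\one_Z$. As $G_{\Pi'}$ is $F$-free, $\lambda(G_{\Pi'})\le\lambda$, and so
\begin{align*}
0&\ge y'^{\mathrm T}(A(G_{\Pi'})-\lambda)y'\\
&\ge2\varrho b^2e(Z,V\setminus Z_i)-\lambda\big(b^2+(b-\tau)^2\big)|Z|-2B^2|I|+\tfrac12e(M-Z).
\end{align*}
By \eqref{eq-out}, the first two terms sum to at least $\varrho d|Z|(2b\tau-\tau^2-o(\tau))\ge\tau d|Z|/4$. The lemma follows.
\end{proof}

The next definition expresses the spectral problem through functions that are linear in the host graph.

\begin{definition}
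Let $\delta=d^{-1/10}$. A \emph{weighted cut} is a pair $s=(\Pi,y)$, where $\Pi$ is a cut with $||V_i|-n/r|\le\delta n$ for all $i$, and $y\in[0,B]^V$ satisfies $\|y\|^2=n$ and $\|y-\one\|^2\le\delta^2n$. A vertex $v$ is \emph{light} for $s$ if $y_v<1-\delta$.

Let $w_s(uv)=y_uy_v$ if $uv$ crosses $\Pi$, and $w_s(uv)=0$ otherwise. For a graph $\Gamma$, put $w_s(\Gamma)=\sum_{e\in\Gamma}w_s(e)$ and $w^*(\Gamma)=\max_sw_s(\Gamma)$, and fix a maximizer $s(\Gamma)$.

For $0\le D<n\log n$, let $\cN_D(\Gamma)$ be the set of cuts $\Pi$ for which some weighted cut $s=(\Pi,y)$ has $w_s(\Gamma)\ge w^*(\Gamma)-D$ and at most $D/\sqrt d$ light vertices. We call $s$ a \emph{witness} for $\Pi$. For $D\ge n\log n$, let $\cN_D(\Gamma)$ be the set of all cuts.
\end{definition}

Adding or deleting one edge changes $w^*(\Gamma)-w_s(\Gamma)$ by at most $B^2$. Hence
\begin{equation}\label{eq-lip}
\cN_D(\Gamma)\subseteq\cN_{D+B^2j}(\Gamma')\qquad\text{whenever }|\Gamma\triangle\Gamma'|\le j.
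\end{equation}

\begin{lem}\label{lem-struct}
There is $C_0=C_0(F,c)$ with the following property. If $|I|=o(nd)$, then all parts of $\Pi$ have size $(1/r+o(1))n$,
\[ |M|\le C_0|I|\qquad\text{and}\qquad\Pi\in\cN_{B^2|I|}(G). \]
If $I=\emptyset$, then $y$ is positive.
\end{lem}

\begin{proof}
We have $y^{\mathrm T}A(G_\Pi)y\ge\lambda n-2B^2|I|$. By Lemma \ref{lem-cut}, the hypotheses of Lemma \ref{lem-delete} on $\lambda$ and $y$ hold with $\theta=O(d^{-1/2}+|I|/(nd))=o(1)$, and $|V_i|=n/r+O(\sqrt\theta\,n)$. Taking $\tau=1/(2k)$ gives
\[ |M|\le e(M-Z)+2d|Z|=O(|I|). \]
If $I=\emptyset$, then $Z=\emptyset$ and so $y\ge1/2$.

For the remaining assertion, we may assume that $B^2|I|<n\log n$. Then $\theta=O(d^{-1/2})$, so $s=(\Pi,y)$ is a weighted cut. Lemma \ref{lem-delete} with $\tau=d^{-1/8}$ shows that $s$ has $O(|I|d^{-7/8})\le|I|/\sqrt d$ light vertices. Finally, $w^*(G)\le\lambda n/2\le w_s(G)+B^2|I|$, because every $r$-partite graph is $F$-free.
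\end{proof}

\section{Nearly optimal cuts}\label{sec-cuts}

\subsection{Colorings of a random sample}

For a set or sequence $T$ of vertices, let $N(\Gamma,D,T)$ be the number of distinct restrictions to $T$ of cuts in $\cN_D(\Gamma)$. Let $\Phi(\Gamma,D,t)$ be the mean of $N(\Gamma,D,T)$ when $T$ consists of $t$ independent uniform vertices.

\begin{lem}\label{lem-pattern}
Fix $\zeta,\gamma>0$, and let $G\sim G(n,p)$ with $p\le1-\zeta$. Then whp $\Phi(G,t,t)\le e^{\gamma t}$ for all integers $t\ge\log n$.
\end{lem}

\begin{proof}
In this proof, implicit constants may depend on all fixed parameters. Let $C=1+(\log r)/\gamma$. For $t\ge Cn$, the trivial bound $r^n$ suffices. We shall prove that, if $\log n\le t\le n$ and $T$ is a uniform $t$-subset of $V$ independent of $G$, then
\begin{equation}\label{eq-goal}
\E\big[\one_{G\text{ typical}}\,N(G,Ct,T)\big]\le e^{\gamma t/2}.
\end{equation}
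By Markov's inequality and a union bound, whp $\E_TN(G,Ct,T)\le e^{\gamma t}$ for all these $t$. This proves the lemma for $t\le n$, since $t$ independent vertices can be placed inside a uniform $t$-subset. The case $t=n$ also covers $n<t<Cn$.

Choose $\alpha>0$ so small that $r!\sum_{j\le\alpha t}\binom tjr^j\le e^{\gamma t/4}$ for large $t$. Let $\beta=\min\{1,\gamma/(8C)\}$, let $L$ be a large constant, and put $\bar g=(1+(r-1)e^\beta)/r$.

Fix $T$ and a typical $G$. Take a maximal collection $\Pi_1,\dots,\Pi_h\in\cN_{Ct}(G)$ in which any two differ on more than $\alpha t$ vertices of $T$, however their parts are relabeled. Then
\begin{equation}\label{eq-h}
h\le r^t,\qquad N(G,Ct,T)\le he^{\gamma t/4}.
\end{equation}
Choose witnesses $s_1,\dots,s_h$; each has $o(t)$ light vertices. For a pair $e$, put $a_e=L|e\cap T|/n$. For a set $S$ of non-edges of $G$, define
\[ q_i(S)=\prod_{e\in S}a_ee^{\beta w_{s_i}(e)},\qquad Z_i=\sum_Sq_i(S),\qquad P_i(S)=q_i(S)/Z_i. \]
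Each $P_i$ is a product measure. Call $S$ \emph{sparse} if its maximum degree is at most $\sqrt d$. Every vertex has bounded expected degree under $P_i$, so $S$ is sparse with probability $1-o(1)$. We estimate
\[ \Sigma=\sum_{S\text{ sparse}}\max_iq_i(S) \]
from both sides, taking $\Sigma=0$ if $h=0$.

\medskip\noindent\emph{Step 1: the lower bound.}
By \eqref{eq-mix} and Cauchy--Schwarz, every part $X$ of $\Pi_i$ satisfies $\sum_{v\in T}||N(v)\cap X|-p|X||=O(n\sqrt t)=o(nt)$. Discarding the light vertices, we get
\begin{equation}\label{eq-Z}
\log Z_i\ge\frac Ln\sum_{v\in T}\ \sum_{u:\,uv\notin G,\ u\neq v}e^{\beta w_{s_i}(uv)}-O(1)\ge(1-p)L\bar gt-o(t).
\end{equation}

Next we show that the $P_i$ are nearly disjoint. Let $i\ne j$. Call a part of $\Pi_i$ and a part of $\Pi_j$ \emph{close} if their symmetric difference has fewer than $n/(2r)$ vertices. Each part is close to at most one part of the other cut, so closeness extends to a relabeling. Thus $\Pi_i[v]$ and $\Pi_j[v]$ are not close for more than $\alpha t$ vertices $v\in T$.

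For such $v$, let $W_v$ consist of the vertices of $\Pi_i[v]\triangle\Pi_j[v]$ that are light for neither witness. Then $|W_v|\ge n/(3r)$, and there are at most $r^2$ different sets $W_v$. By \eqref{eq-mix}, only $O(1)$ of these $v$ have more than $(p+\zeta/2)|W_v|$ neighbors in $W_v$. Hence at least $\alpha t/2$ of them are light for neither witness and have at least $\zeta n/(6r)$ non-neighbors $u\in W_v$. For each such pair, one of $w_{s_i}(uv)$ and $w_{s_j}(uv)$ is zero and the other is at least $1/2$.

For bounded $x,x'>0$ and small $a\ge0$, we have
\[ \frac{1+a\sqrt{xx'}}{\sqrt{(1+ax)(1+ax')}}=\Big(1-\frac{a(\sqrt x-\sqrt{x'})^2}{(1+ax)(1+ax')}\Big)^{1/2}\le e^{-a(\sqrt x-\sqrt{x'})^2/3}. \]
Multiplying over the non-edges of $G$, we obtain
\[ \sum_S\sqrt{P_i(S)P_j(S)}\le\exp\Big(-\frac13\cdot\frac Ln\cdot\frac{\alpha t}2\cdot\frac{\zeta n}{6r}\cdot\frac{\beta^2}{16}\Big)\le(2r)^{-t}\le\frac1{2h}, \]
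provided that $L$ is large enough. Since $\max_iP_i\ge\sum_iP_i-\sum_{i<j}\sqrt{P_iP_j}$, it follows that $\sum_{S\text{ sparse}}\max_iP_i(S)\ge h/2$. Together with \eqref{eq-Z}, this gives
\begin{equation}\label{eq-low}
\Sigma\ge h\exp\big((1-p)L\bar gt-o(t)\big).
\end{equation}

\medskip\noindent\emph{Step 2: the upper bound.}
Let $G'=G\cup S$ and $s'=s(G')$. For every $i$,
\[ w_{s_i}(G)+w_{s_i}(S)\le w_{s'}(G)+w_{s'}(S)\le w_{s_i}(G)+Ct+w_{s'}(S). \]
So $w_{s_i}(S)\le Ct+w_{s'}(S)$. Also $\PP(G)=\PP(G')((1-p)/p)^{|S|}$, where $\PP(\Gamma)$ denotes the probability of $\Gamma$ in $G(n,p)$. Let $\mathcal G$ be the family of unions of a typical graph and a sparse graph; it does not depend on $T$. Summing over $G'$ first, we get
\begin{align*}
\E_G[\one_{G\text{ typical}}\Sigma]
&\le e^{\beta Ct}\sum_{G'\in\mathcal G}\PP(G')\prod_{e\in G'}\Big(1+\frac{1-p}pa_ee^{\beta w_{s'}(e)}\Big)\\
&\le e^{\beta Ct}\sum_{G'\in\mathcal G}\PP(G')\prod_{v\in T}e^{(1-p)Lg_v},
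\end{align*}
where $g_v=d^{-1}\sum_{u\in N_{G'}(v)}e^{\beta w_{s'}(uv)}$ does not depend on $T$.

For $G'\in\mathcal G$ we have $g_v=O(1)$ and $\sum_{v\in V}|g_v-\bar g|=o(n)$. Indeed, removing the sparse graph changes this sum by $O(n/\sqrt d)$, and replacing the vector of $s'$ by $\one$ changes it by $O(\delta n)$. After these changes, the sum is $o(n)$ by \eqref{eq-mix}. By Maclaurin's inequality,
\[ \E_T\prod_{v\in T}e^{(1-p)Lg_v}\le\Big(\frac1n\sum_{v\in V}e^{(1-p)Lg_v}\Big)^t=\exp\big((1-p)L\bar gt+o(t)\big). \]
Comparing with \eqref{eq-low}, we find that $\E[\one_{G\text{ typical}}h]\le e^{\beta Ct+o(t)}$. Now \eqref{eq-h} gives \eqref{eq-goal}.
\end{proof}

\subsection{A Janson-type inequality for nearly optimal cuts}

Fix a function $\omega=o(1)$, and call a cut \emph{balanced} if all its parts have size within $\omega n$ of $n/r$. A \emph{system} consists of the following data:
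\begin{itemize}
\item a graph $Q$ on $V$ and a coloring of some vertices by $[r]$; a cut is \emph{compatible} if it is balanced and extends this coloring;
\item a finite set $\cA$, an integer $0\le\ell\le v_F$, and a set $\cF\subseteq\cA\times V^\ell$ of \emph{templates};
\item for each template $K$, a set $E(K)$ of $e_0$ pairs outside $Q$, where $1\le e_0\le e_F$ is the same for all $K$.
\end{itemize}
A template \emph{crosses} $\Pi$ if all its pairs do. We require that, for compatible $\Pi$, whether $K=(a,u_1,\dots,u_\ell)$ crosses $\Pi$ is determined by $K$ and $\Pi(u_1),\dots,\Pi(u_\ell)$.

Given $\xi>0$, put $p_1=\min\{p,\xi\}$. We call $G$ \emph{good} if $\Phi(G,t,t)\le e^{\xi^2t}$ for all $t\ge\log n$.

\begin{lem}\label{lem-janson}
Let $C_1\ge1$ and $\eps'>0$, and let $\xi$ be sufficiently small in terms of $F,B,C_1,\eps'$. Consider a system, a number $\sigma\in(0,\xi]\cup\{1\}$ and a number $\mu\ge\log n$. Put $x=\sigma p_1^{e_0}$, and suppose that
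\begin{itemize}
\item[\rm(S1)] every compatible cut is crossed by at least $\mu/x$ templates;
\item[\rm(S2)] $x|\cA|n^\ell\le C_1\mu$;
\item[\rm(S3)] $\Delta:=\sigma^2\sum p_1^{|E(K)\cup E(K')|}\le\xi\mu$, where the sum is over $K\ne K'$ with $E(K)\cap E(K')\ne\emptyset$.
\end{itemize}
Then the following event has probability at most $p^{|Q|}e^{-(1-\eps')\mu}$: the graph $G\sim G(n,p)$ is good and contains $Q$, and for some compatible $\Pi\in\cN_\mu(G)$ there are at most $\xi\mu$ edge-disjoint templates in $G_\Pi$.
\end{lem}

\begin{proof}
Here implicit constants may also depend on $C_1$, but not on $\xi$. Condition on $Q\subseteq G$. Write $G\setminus Q=G_1\cup G_2$, where $G_1,G_2$ are independent binomial random graphs on the pairs outside $Q$ and $G_1$ has density $p_1$. Fix $G_2$. Mark each template independently with probability $\sigma$, and call $K$ \emph{active} if it is marked and $E(K)\subseteq G_1$. The expected number of active templates is $\Lambda=x|\cF|\le C_1\mu$.

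Let $\cM$ be a maximal family of edge-disjoint active templates, chosen by a fixed rule. Since $\PP(|\cM|\ge j)\le\Lambda^j/j!$, we have $|\cM|\le8C_1\mu$ except with probability $e^{-\mu}$. Assume from now on that this bound and the event in the lemma hold.

\medskip\noindent\emph{Step 1: reduction to a Poisson process.}
Remove the edges of the members of $\cM$ from $G_1$, and remove their marks as well if $\sigma<1$. By maximality, the new outcome has no active template. The old outcome is determined by the new outcome and $\cM$. Its probability is $z^{|\cM|}$ times that of the new outcome, where $z$ is a fixed number with $x\le z\le(1+O(\xi))x$.

Let $\Gamma$ be the union of $Q$, $G_2$ and the new $G_1$. Put
\[ D=\mu+8B^2e_FC_1\mu,\qquad u=\lceil16C_1\mu/\xi\rceil,\qquad t=v_Fu. \]
For small $\xi$ we have $t\ge2D$. By \eqref{eq-lip}, $\cN_\mu(G)\subseteq\cN_D(\Gamma)\subseteq\cN_t(G)$. As $G$ is good,
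\begin{equation}\label{eq-Phi}
\Phi(\Gamma,D,t)\le e^{\xi^2t}=e^{O(\xi\mu)}.
\end{equation}
Call a multiset of templates \emph{poor} for $\Gamma$ if, for some compatible $\Pi\in\cN_D(\Gamma)$, at most $\xi\mu$ of its members cross $\Pi$. Then $\cM$ is poor. Let $\cP$ be a Poisson process of intensity $z$ on $\cF$. The sum of $z^{|\cM|}$ over all poor sets $\cM$ is at most $e^{z|\cF|}\PP(\cP\text{ is poor})$. By Lemma \ref{lem-J}, the outcomes with no active template have total probability at most $e^{-\Lambda+\Delta}$. Since $z|\cF|-\Lambda+\Delta=O(\xi\mu)$, the conditional probability of our event is at most
\begin{equation}\label{eq-red}
e^{-\mu}+e^{O(\xi\mu)}\max_\Gamma\PP(\cP\text{ is poor for }\Gamma),
\end{equation}
where the maximum is over graphs $\Gamma$ satisfying \eqref{eq-Phi}.

\medskip\noindent\emph{Step 2: double sampling.}
We use the argument of Vapnik and Chervonenkis \cite{VC}. Fix $\Gamma$. Let $\cU$ be a Poisson process of intensity $z/\xi$ on $\cA\times V^\ell$, and keep each of its points with probability $\xi$. The kept points in $\cF$ form a copy of $\cP$, independent of the discarded points.

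Suppose that $\cP$ is poor, and fix a cut $\Pi$ showing this. By (S1), the number of discarded templates crossing $\Pi$ is Poisson with mean at least $(1-\xi)\mu/\xi$. With probability at least $1/2$ it exceeds $(1-2\xi)\mu/\xi$. Therefore $\PP(\cP\text{ is poor})\le2\PP(\mathcal E)$, where $\mathcal E$ is the event that some compatible $\Pi\in\cN_D(\Gamma)$ is crossed by at least $(1-2\xi)\mu/\xi$ templates of $\cU$, of which at most $\xi\mu$ are kept.

By (S2), $\E|\cU|\le u/8$, so $\PP(|\cU|>u)\le e^{-\mu}$. Given $|\cU|\le u$, the last $\ell$ coordinates of the points of $\cU$ form a sequence $T$ of at most $t$ independent uniform vertices. As $\Pi$ varies, the set of crossing templates of $\cU$ takes at most $N(\Gamma,D,T)$ values. For each such set of size at least $(1-2\xi)\mu/\xi$, Markov's inequality bounds the probability that at most $\xi\mu$ of its points are kept by
\[ \xi^{-\xi\mu}(1-\xi+\xi^2)^{(1-2\xi)\mu/\xi}\le\exp\big(-(1-3\xi-\xi\log(1/\xi))\mu\big). \]
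Taking expectations and using \eqref{eq-Phi}, we get $\PP(\mathcal E)\le\exp(-(1-O(\xi\log(1/\xi)))\mu)$. Substituting into \eqref{eq-red} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-main}(i)}\label{sec-one}

We may assume that $\eps<1$. By Theorem \ref{thm-asym} and Lemma \ref{lem-struct}, there is $\omega=o(1)$ such that whp $G$ is typical and the following holds for every spectral extremal $H$ and every maximum cut $\Pi$ of $H$:
\begin{equation}\label{eq-facts}
\Pi\text{ is balanced},\qquad|I|\le\omega nd,\qquad|M|\le C_0|I|,\qquad\Pi\in\cN_{B^2|I|}(G).
\end{equation}
We shall derive a contradiction from $I\ne\emptyset$. Since $\Pi$ is a maximum cut of $H$, each vertex has at least as many $H$-neighbors in every other part as in its own. Fix an end $z_0$ of a critical edge of $F$ and a proper $r$-coloring $\chi_0$ of $F-z_0$. Put $\zeta=1/(10rv_F^2)$.

\subsection{The range $p>1-\zeta$}

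Let $W$ be the set of vertices incident with at least $\zeta n$ edges of $M$. Then $|W|\le2C_0|I|/(\zeta n)=o(n)$. Each vertex outside $W$ is adjacent in $H$ to all but $3\zeta n$ vertices of the other parts. If an edge of $I$ avoided $W$, we could map a critical edge of $F$ to it and embed the other vertices greedily outside $W$. So every edge of $I$ meets $W$.

Hence some vertex $z$ has at least $|I|/|W|\ge\zeta n/(2C_0)$ $H$-neighbors in its own part, and thus in every part. By \eqref{eq-mix} and $|M|=o(n^2)$, any two of the sets $N_H(z)\cap V_i$ are joined in $H$ with density at least $1-2\zeta$. Map each vertex $a$ of $F-z_0$ to a random vertex of $N_H(z)\cap V_{\chi_0(a)}$. With probability at least $1-2\zeta e_F-o(1)>0$, this map and $z_0\mapsto z$ embed $F$ in $H$, a contradiction.

\subsection{Two families of systems}

From now on $p\le1-\zeta$. Let $\eps'=\eps/10$, let $C_1=C_1(F)$ be large, and take $\xi\le\eps/10$ as in Lemma \ref{lem-janson}. We then choose positive constants $\kappa$ (small), $\eta$ (small) and $C_2$ (large), in this order. By Lemma \ref{lem-pattern}, whp $G$ is good.

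For a subgraph $J\subseteq F$ with at least one edge, put $\psi(J)=n^{v_J-2}p_1^{e_J-1}$. Since $F$ is strictly $2$-balanced and $p_1\ge p_F$, there is $c_F>0$ such that
\begin{equation}\label{eq-psi}
\psi(J)\ge1,\qquad\psi(J)\ge n^{c_F}\ \text{ if }J\ne F\text{ and }v_J\ge3,\qquad\psi(F)=\Omega(\log n).
\end{equation}
Note also that $p_1\ge\xi p$.

\paragraph{Low-degree systems.}
Let $Q$ be a nonempty graph with maximum degree at most $d_0=\lfloor\kappa d/\log n\rfloor$, and give color $1$ to the ends of its edges. There is one template for each copy $K$ of $F$ in $K_n$ such that $V(K)$ spans exactly one edge $f$ of $Q$, and $f\in K$. We set $E(K)=K-f$. Choosing one embedding for each copy identifies the templates with a subset of $\cA\times V^{v_F-2}$. Here $\cA$ records $f$ and the ordered edge of $F$ mapped to it, so $|\cA|=2e_F|Q|$.

If $\nu(p_1)\le10\xi^{-1}\log n$, put $\sigma=1$. Otherwise put $\sigma=10\log n/\nu(p_1)$. Let
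\[ \mu=(1-\xi)\sigma\nu(p_1)|Q|. \]
Then $\mu\ge|Q|\log n$ and $\sigma\psi(F)=O(\xi^{-1}\log n)$. For a compatible cut, each $f\in Q$ lies in $(\pi_F+o(1))(n/r)^{v_F-2}$ copies of $F$ whose other edges cross the cut. Only $O(d_0n^{v_F-3})$ of these span another edge of $Q$. This gives (S1), and (S2) holds for large $C_1$.

To check (S3), fix a template $K$ with edge $f$. Let $K'\ne K$ be a template with edge $f'$ such that $E(K)\cap E(K')\neq\emptyset$. Let $J$ have vertex set $V(K)\cap V(K')$ and edge set $E(K)\cap E(K')$. There are $O(1)$ choices for $J$. For each of them, we sum $\sigma p_1^{e_F-1-e_J}$ over $K'$.

If $f'\subseteq V(K)$, then $f'=f$ and $J+f$ is a proper subgraph of $K'$ with at least three vertices. The contribution is
\[ O(\sigma n^{v_F-v_J}p_1^{e_F-1-e_J})=O\big(\sigma\psi(F)/\psi(J+f)\big)=o(1). \]
Otherwise there are $O(d_0n^{v_F-v_J-1})$ choices for $K'$, as $Q$ has maximum degree at most $d_0$ and at most $d_0n$ edges. The contribution is then
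\[ O\Big(\frac{\sigma\psi(F)d_0}{np_1\psi(J)}\Big)=O(\kappa/\xi^2). \]
Summing over $K$ and using (S2), we get $\Delta=O(\kappa\mu/\xi^2)$. Thus (S3) holds for small $\kappa$.

The probability bounds of Lemma \ref{lem-janson}, summed over all low-degree systems, total at most
\begin{equation}\label{eq-sum1}
\sum_{j\ge1}\Big(n^2p\,e^{-(1-\eps')(1-\xi)\sigma\nu(p_1)}\Big)^j=o(1).
\end{equation}
Indeed, if $\sigma<1$, then $\sigma\nu(p_1)=10\log n$. If $\sigma=1$, then $p_1=p=n^{-1/m_2+o(1)}$, and $(1-\eps')(1-\xi)\nu(p)\ge(1+\eps/2)(2-1/m_2)\log n$.

\paragraph{High-degree systems.}
Let $d_1=\lceil\eta d\rceil$, and let $X$ be a set of $k$ vertices with $1\le k\le\omega n/\eta$. For $z\in X$ and $i\in[r]$, let $N_i(z)\subseteq V\setminus X$ be a set of $d_1$ vertices of color $i$. The graph $Q$ joins each $z\in X$ to all its sets $N_i(z)$. We consider only those $Q$ that are contained in some typical graph.

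A template is an embedding $\varphi$ of $F$ in $K_n$ such that $z=\varphi(z_0)$ lies in $X$, all other images lie outside $X$, and $\varphi(a)\in N_{\chi_0(a)}(z)$ for each neighbor $a$ of $z_0$. We set $E(\varphi)=\varphi(F-z_0)$. Let $g=\deg_F(z_0)$ and $\ell=v_F-1-g$. The set $\cA$ records $z$ and the images of the neighbors of $z_0$, so $|\cA|=kd_1^g$. Let $\mu=C_2kd$, and define $\sigma$ by
\[ \sigma p_1^{e_F-g}kd_1^g(n/r)^\ell=2\mu. \]
Placing each remaining vertex $a$ in $V_{\chi_0(a)}$ shows that (S1) holds, and (S2) holds if $C_1\ge2r^\ell$. In the rest of this paragraph, implicit constants may depend on $\xi,\eta,C_2$. We have $\sigma\psi(F)=\Theta(1)$, so $\sigma=o(1)$.

We claim that in a typical graph, for $0\le i\le v_F$,
\begin{equation}\label{eq-Si}
S_i:=\sum_{z,z'\in X}|N(z)\cap N(z')|^i=O\big(kd^i+k^2(np^2)^i\big).
\end{equation}
This is trivial for $i=0$. For $i=1$, it follows from $S_1=\|A(G)\one_X\|^2$ and (T2). Next, $S_2^{1/4}$ is the Schatten $4$-norm of the $X\times V$ submatrix of $A(G)$. By (T2) and the triangle inequality, it is at most $p\sqrt{kn}+C_*k^{1/4}\sqrt d$. For $i\ge3$, (T1) and (T3) give
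\[ S_i\le k(2d)^i+(2np^2+\log^2n)^{i-2}S_2. \]
This suffices if $np^2\ge\log^2n$. Otherwise $p\le n^{-1/3}$ and $S_2=O(kd^2+kd^3p)$, so the last term is $O(kd^3)$. This proves \eqref{eq-Si}.

Now classify the pairs of templates in (S3) by the way their copies of $F-z_0$ overlap. There are $O(1)$ classes. In one class, let $J$ be the intersection of the two copies. Suppose that $i$ vertices of $J$ are images of neighbors of $z_0$ in both templates. The union of the two copies has $2v_F-2-v_J$ vertices. Of these, $i$ are confined to a common neighborhood and $2g-2i$ to a single neighborhood. Hence the class contributes
\begin{align*}
&O\Big(\sigma^2S_i\,d^{2g-2i}\,n^{2v_F-2-v_J-2g+i}\,p^{2e_F-2g-e_J}\Big)\\
&\qquad=O\Big(\frac{(\sigma d\psi(F))^2S_i}{(np^2)^i\,n^{v_J}p^{e_J}}\Big)
=O\Big(\frac{kd^2}{n^{v_J}p^{e_J+i}}+\frac{k^2d^2}{n^{v_J}p^{e_J}}\Big).
\end{align*}
Let $J^+\subseteq F$ be obtained from $J$ by joining $z_0$ to those $i$ vertices. It has at least three vertices. By \eqref{eq-psi},
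\[ n^{v_J}p^{e_J+i}\ge d\,\psi(J^+)=\Omega(d\log n),\qquad n^{v_J}p^{e_J}\ge nd. \]
Therefore $\Delta=O(kd/\log n+k^2d/n)=o(\mu)$, which gives (S3).

Since $\binom n{d_1}p^{d_1}\le e^d$, the probability bounds of Lemma \ref{lem-janson}, summed over all high-degree systems, total at most
\begin{equation}\label{eq-sum2}
\sum_{k\ge1}n^ke^{rkd}e^{-C_2kd/2}=o(1),
\end{equation}
provided that $C_2$ is large.

\subsection{Completing the proof}

By \eqref{eq-sum1} and \eqref{eq-sum2}, whp the following holds. For every system of either type with $Q\subseteq G$ and every compatible cut $\Pi\in\cN_\mu(G)$, the graph $G_\Pi$ contains more than $\xi\mu$ edge-disjoint templates.

Let $H$ and $\Pi$ satisfy \eqref{eq-facts} with $I\ne\emptyset$. It suffices to find a system with $Q\subseteq H$ such that $\Pi$ is compatible and
\begin{equation}\label{eq-need}
\mu\ge\max\{B^2,C_0/\xi\}\,|I|.
\end{equation}
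Indeed, we then have $\Pi\in\cN_\mu(G)$. Every template forms a copy of $F$ together with edges of $Q$, so every template in $G_\Pi$ contains an edge of $M$. This gives $|M|>\xi\mu\ge C_0|I|$, contradicting \eqref{eq-facts}.

Relabel the parts so that $I_1=H[V_1]$ has at least $|I|/r$ edges. Let $W$ be the set of vertices with degree at least $2d_1$ in $I_1$.

\medskip\noindent\emph{Case 1: at least half of the edges of $I_1$ avoid $W$.}
By Vizing's theorem, these edges split into $2d_1$ matchings. Let $Q$ be the union of the $d_0$ largest ones. Then
\[ \mu\ge|Q|\log n\ge\frac{d_0}{2d_1}\cdot\frac{|I|}{2r}\log n\ge\frac{\kappa|I|}{6r\eta}. \]
So the low-degree system of $Q$ satisfies \eqref{eq-need} if $\eta$ is small.

\medskip\noindent\emph{Case 2: at least half of the edges of $I_1$ meet $W$.}
Then $|I|/(4rd)\le|W|\le|I|/d_1\le\omega n/\eta$. By \eqref{eq-mix}, $e(W,W)=o(d|W|)$. Hence the set $X$ of vertices of $W$ with at most $d_1$ neighbors in $W$ has size $k\ge|W|/2$. Each $z\in X$ has at least $2d_1$ $H$-neighbors in every part. We can therefore choose $N_i(z)\subseteq N_H(z)\cap(V_i\setminus W)$ of size $d_1$. The resulting high-degree system has $\mu=C_2kd\ge C_2|I|/(8r)$, so it satisfies \eqref{eq-need} if $C_2$ is large.

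\medskip
Both cases are impossible. Hence $I=\emptyset$, and $H$ is $r$-partite.\qed

\section{Proof of Theorem \ref{thm-main}(ii)}\label{sec-zero}

In this section $n^{-1+\eps}\le p\le(1-\eps)p_F$, so both $p$ and $\delta$ are at most a fixed negative power of $n$. Let $R_D(\Gamma)$ be the set of pairs that cross no cut in $\cN_D(\Gamma)$. It shrinks as $D$ grows. The next lemma is a weighted analogue of the core theorem in \cite{HSZ}.

\begin{lem}\label{lem-core}
If $D=O(\log^2n)$, then whp there are disjoint sets $U_1,\dots,U_r$, each of size $(1/r+o(1))n$, such that every pair inside a set $U_i$ belongs to $R_D(G)$.
\end{lem}

\begin{proof}
Let $L=\min\{1/\delta,1/p\}$. Then $D=o(\sqrt L)$ and $L\le d^{1/10}$. For a vertex $v$, let $S$ contain each pair at $v$ independently with probability $L/n$. Put $G'=G\cup S$ and $X_v=w^*(G')-w^*(G)\ge0$.

We first bound $\E X_v$ from above. Let $W_v(\Gamma)=\sum_{u\in N_\Gamma(v)}w_{s(\Gamma)}(uv)$, which is at most $B^2\deg_\Gamma(v)$. We have $X_v\le w_{s(G')}(S\setminus G)$. Given $G'$, each of its edges at $v$ lies in $S\setminus G$ with probability at most $L/d$. Thus $\E X_v\le(L/d)\E W_v(G')$.

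The pairs at $v$ have density $p'=p+(1-p)L/n$ in $G'$. So the likelihood ratio of the law of $G'$ to that of $G$ has variance
\[ \Big(1+\frac{(p'-p)^2}{p(1-p)}\Big)^{n-1}-1=O(L^2/d). \]
By Cauchy--Schwarz, $\E W_v(G')\le\E W_v(G)+O(L\sqrt d)$. Since $\sum_vW_v(G)=2w^*(G)$, Lemma \ref{lem-cut} gives
\begin{equation}\label{eq-Xup}
\frac1n\sum_v\E X_v\le\varrho L+O(L^2/\sqrt d)=\varrho L+O(1).
\end{equation}

Now fix a typical $G$. For every weighted cut $s=(\Pi,y)$, the variable $Y_s=w_s(S\setminus G)$ satisfies
\[ X_v\ge Y_s-\big(w^*(G)-w_s(G)\big),\qquad\E_SY_s=\varrho Ly_v+O(L\delta+Lp)=\varrho Ly_v+O(1). \]
In particular, $\E_SX_v\ge\varrho Ly^*_v-O(1)$, where $y^*$ is the vector of $s(G)$. Note that $\sum_v|y^*_v-1|\le\delta n$.

Call $v$ \emph{unstable} if $|\Pi[v]\triangle\Pi'[v]|\ge n/(2r)$ for some $\Pi,\Pi'\in\cN_D(G)$. Their witnesses $s,s'$ have no light vertices, because $D<\sqrt d$. So $Y_s$ and $Y_{s'}$ have means at least $\varrho L-O(1)$. Moreover, $Y_s-Y_{s'}$ is a sum of independent indicators of mean $L/n$ with bounded coefficients, and at least $n/(3r)$ of the coefficients have absolute value at least $1/2$. Its variance is $\Omega(L)$ and its fourth central moment is $O(L^2)$. Hence $\E_S|Y_s-Y_{s'}|=\Omega(\sqrt L)$, and
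\[ \E_SX_v\ge\E_S\max\{Y_s,Y_{s'}\}-D\ge\varrho L+\Omega(\sqrt L). \]
Average over $v$ and $G$, using $X_v\ge0$ when $G$ is not typical, and compare with \eqref{eq-Xup}. We find that the expected number of unstable vertices is $O(n/\sqrt L)$. So whp there are $o(n)$ of them.

If $\cN_D(G)=\emptyset$, there is nothing to prove. Otherwise fix one of its cuts, and let $U_i$ be its $i$-th part without the unstable vertices. For $u,v\in U_i$ and $\Pi\in\cN_D(G)$ we have $|\Pi[u]\triangle\Pi[v]|<n/r$. This forces $\Pi[u]=\Pi[v]$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}(ii)}]
Call an edge $f$ of a graph $\Gamma$ \emph{$D$-free} if $f\in R_D(\Gamma)$ and every copy of $F$ in $\Gamma$ through $f$ has another edge in $R_D(\Gamma)$.

Suppose that $G$ is typical and has a $0$-free edge $f$, and that a spectral extremal subgraph $H$ is $r$-partite. By Lemma \ref{lem-struct}, $H\subseteq G_\Pi$ for some $\Pi\in\cN_0(G)$, and $H$ has a positive Perron vector. Then $f\notin H$, the graph $H+f$ is $F$-free, and $\lambda(H+f)>\lambda(H)$. This is a contradiction. So it suffices to show that whp $G$ has a $0$-free edge.

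Put $m=\log^2n$. Let $\mathcal B$ be the family of typical graphs that have no $0$-free edge and satisfy the conclusions of Lemma \ref{lem-spencer} and of Lemma \ref{lem-core} with $D=4m$. We show that $\PP(\mathcal B)=o(1)$ by double counting.

Let $G\in\mathcal B$, and let $f$ be an edge of $G$ inside one of the sets $U_i$. By \eqref{eq-mix}, there are at least $nd/(3r)$ choices for $f$. Consider the copies of $F$ in $G$ that contain $f$ and have no other edge in $R_{2m}(G)$. Let $\cM$ be a maximal family of these copies in which any two share only the edge $f$. Obtain $G'$ from $G$ by deleting all edges of the members of $\cM$ except $f$. Only $O(\log n)$ edges are deleted, so \eqref{eq-lip} gives
\[ R_{D+m}(G)\subseteq R_D(G'),\qquad R_{D+m}(G')\subseteq R_D(G)\qquad\text{for all }D\ge0. \]
We record three consequences.
\begin{itemize}
\item[(a)] The edge $f$ is $m$-free in $G'$. This follows from the maximality of $\cM$ and from $f\in R_{2m}(G)\subseteq R_m(G')$.
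\item[(b)] The graph $G'$ has $O(\log^2n)$ edges that are $m$-free. Indeed, $R_m(G')\subseteq R_0(G)$ and no edge is $0$-free in $G$. So each of these edges lies in a copy of $F$ in $G$ that contains a deleted edge, and there are $O(\log^2n)$ such copies.
\item[(c)] Let $\mathcal K(G',f)$ be the family of copies of $F$ in $K_n$ that contain $f$ and have no other edge in $R_{3m}(G')$. Then $\cM\subseteq\mathcal K(G',f)$, since $R_{3m}(G')\subseteq R_{2m}(G)$. All pairs inside the sets $U_i$ belong to $R_{3m}(G')$, so $|\mathcal K(G',f)|\le(\pi_F+o(1))(n/r)^{v_F-2}$.
\end{itemize}
The triple $(G',f,\cM)$ determines $G$, and $\PP(G)=\PP(G')(p/(1-p))^{(e_F-1)|\cM|}$. Summing over $G'$, then over $f$ by (a) and (b), and then over $\cM$ by (c), we obtain
\[ \frac{nd}{3r}\,\PP(\mathcal B)\le O(\log^2n)\exp\big((1+o(1))\nu(p)\big). \]
If $p\ge n^{-1/m_2}$, then $nd\ge n^{2-1/m_2}$, while $\nu(p)\le(1-\eps)(2-1/m_2)\log n$. If $p<n^{-1/m_2}$, then $\nu(p)=O(1)$ and $nd\ge n$. In both cases $\PP(\mathcal B)=o(1)$.
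\end{proof}

\section{Concluding remarks}

We have shown that the spectral and edge versions of Simonovits's theorem have the same sharp threshold in $G(n,p)$ for every strictly $2$-balanced color-critical graph of chromatic number at least three. Table \ref{tab} places our results among the earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
 & $e(H)$ & $\lambda(H)$\\
\midrule
Host $K_n$, exact result & \cite{Tur,Sim} & \cite{Gui,N07,N09b}\\
Host $G(n,p)$, asymptotic result & \cite{CG,Sch,Sam} & Theorem \ref{thm-asym}\\
Host $G(n,p)$, above the threshold & \cite{DK1,DK2,HS} & Theorem \ref{thm-main}(i)\\
Host $G(n,p)$, below the threshold & \cite{HSZ} & Theorem \ref{thm-main}(ii)\\
\bottomrule
\end{tabular}
\caption{Edge and spectral results for complete and random hosts.}\label{tab}
\end{table}

Our proof leaves open the color-critical graphs that are not strictly $2$-balanced, and the range $p=n^{-1+o(1)}$ in part (ii). We end with two further questions. The first concerns the signless Laplacian, where the case $r=2$ behaves differently already in $K_n$; see \cite{ZLF}.

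\begin{problem}
Let $r\ge3$. Does Theorem \ref{thm-main}(i) hold for the signless Laplacian spectral radius?
\end{problem}

\begin{problem}
Let $(1+\eps)p_F\le p\le1-\eps$. How many edges can a spectral extremal $F$-free subgraph of $G(n,p)$ typically lack, compared with a largest $F$-free subgraph?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BSS} L. Babai, M. Simonovits, J. Spencer, Extremal subgraphs of random graphs, J. Graph Theory 14 (1990) 599--622.
\bibitem{BPS} G. Brightwell, K. Panagiotou, A. Steger, Extremal subgraphs of random graphs, Random Structures Algorithms 41 (2012) 147--178.
\bibitem{CG} D. Conlon, W.T. Gowers, Combinatorial theorems in sparse random sets, Ann. of Math. 184 (2016) 367--454.
\bibitem{DK1} B. DeMarco, J. Kahn, Mantel's theorem for random graphs, Random Structures Algorithms 47 (2015) 59--72.
\bibitem{DK2} B. DeMarco, J. Kahn, Tur\'an's theorem for random graphs, arXiv:1501.01340.
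\bibitem{FO} U. Feige, E. Ofek, Spectral techniques applied to sparse random graphs, Random Structures Algorithms 27 (2005) 251--275.
\bibitem{Gui} B.D. Guiduli, Spectral extrema for graphs, Ph.D. thesis, University of Chicago, 1996.
\bibitem{HS} I. Hoshen, W. Samotij, Simonovits's theorem in random graphs, arXiv:2308.13455.
\bibitem{HSZ} I. Hoshen, W. Samotij, M. Zhukovskii, Stability of large cuts in random graphs, arXiv:2402.14620.
\bibitem{JLR} S. Janson, T. {\L}uczak, A. Ruci\'nski, Random Graphs, Wiley, New York, 2000.
\bibitem{LR} J. Lei, A. Rinaldo, Consistency of spectral clustering in stochastic block models, Ann. Statist. 43 (2015) 215--237.
\bibitem{Liu} C. Liu, Unbalanced Tur\'an and spectral Tur\'an problems with prescribed large maximum degree, arXiv:2608.26634.
\bibitem{N07} V. Nikiforov, Bounds on graph eigenvalues II, Linear Algebra Appl. 427 (2007) 183--189.
\bibitem{N08} V. Nikiforov, A spectral condition for odd cycles in graphs, Linear Algebra Appl. 428 (2008) 1492--1498.
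\bibitem{N09a} V. Nikiforov, A spectral Erd\H{o}s--Stone--Bollob\'as theorem, Combin. Probab. Comput. 18 (2009) 455--458.
\bibitem{N09b} V. Nikiforov, Spectral saturation: inverting the spectral Tur\'an theorem, Electron. J. Combin. 16 (2009), R33.
\bibitem{N09c} V. Nikiforov, Stability for large forbidden subgraphs, J. Graph Theory 62 (2009) 362--368.
\bibitem{Sam} W. Samotij, Stability results for random discrete structures, Random Structures Algorithms 44 (2014) 269--289.
\bibitem{ST} D. Saxton, A. Thomason, Hypergraph containers, Invent. Math. 201 (2015) 925--992.
\bibitem{Sch} M. Schacht, Extremal results for random discrete structures, Ann. of Math. 184 (2016) 333--365.
\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: Theory of Graphs (Tihany, 1966), Academic Press, New York, 1968, pp. 279--319.
\bibitem{Spe} J. Spencer, Counting extensions, J. Combin. Theory Ser. A 55 (1990) 247--255.
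\bibitem{Tur} P. Tur\'an, On an extremal problem in graph theory (in Hungarian), Mat. Fiz. Lapok 48 (1941) 436--452.
\bibitem{VC} V.N. Vapnik, A.Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, Theory Probab. Appl. 16 (1971) 264--280.
\bibitem{ZLF} J. Zheng, Y. Li, Y.-Z. Fan, Some Tur\'an-type results for the signless Laplacian spectral radius, arXiv preprint, 2025.
\end{thebibliography}

\end{document}
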